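\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Mbar}{\overline M}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\Drub}{\Delta^{\mathrm{rub}}_{\bm x}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}

\title{Rubber maps to $\mathbb P^1$ as a tropical compactification: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

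\begin{document}

\begin{abstract}
Cavalieri, Markwig, and Ranganathan showed that the space of genus $0$ rubber stable maps to $\PP^1$ is a sch\"on compactification of $M_{0,n}$ in the toric variety whose fan is the corresponding tropical moduli space. We prove this by rescaling the function $\prod(z-z_i)^{x_i}$ at the vertices of a tree and applying Zariski's main theorem. The argument needs no deformation theory, no logarithmic or Berkovich geometry, and no prior toric embedding of $\Mbar_{0,n}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Main results}
We work over $\CC$. Fix $n\geq3$ and a nonzero vector $\bm x\in\ZZ^n$ whose entries add up to $0$. We consider genus $0$ stable maps to a rubber $\PP^1$ that have order $x_i$ at the $i$th marking and no other zeros or poles. Entries $x_i=0$ are allowed, and stand for non-relative markings. Let $Z(\bm x)$ be the coarse space of Jun Li's stack of such maps, let $M(\bm x)$ be the open set where the source is smooth, and let $\Mbar(\bm x)$ be the normalization of $Z(\bm x)$.

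Our purpose is to give a short proof of the main theorem of \cite{CMR}.

\begin{theorem}[Cavalieri--Markwig--Ranganathan]\label{thm:main}
The tropical moduli space $M^{\trop}(\bm x)$ is naturally a simplicial fan $\Drub$ in the cocharacter space of a torus $T$, and $M(\bm x)$ embeds in $T$ so that its closure in the toric variety $X(\Drub)$ is $\Mbar(\bm x)$. This is a sch\"on tropical compactification: its intersection with every torus orbit is smooth.
\end{theorem}

The normalization makes explicit a convention of \cite{CMR}, where the moduli space is treated as a toroidal embedding, and so as a normal variety \cite[\S1]{CMR}. It cannot be dropped. A sch\"on compactification is normal \cite[Theorem 1.4]{Tev}, whereas $Z(1,1,1,1,-4)$ is not (Example~\ref{ex:nonnormal}). It is well known that Li's spaces can fail to be normal, and that logarithmic structures give a modular way to normalize them \cite{Kim,R26}. We assume nothing about the singularities or the components of $Z(\bm x)$. Its irreducibility and the toroidal structure of $\Mbar(\bm x)$ both come out of the proof.

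The idea is as follows. A cone of the fan is indexed by a tree $\Gamma$ whose vertices are arranged in levels, and the coincidences of level generate a lattice $\Lambda$. If $Q_\Gamma$ denotes the space of stable curves with dual tree $\Gamma$, then the corresponding strata of the toric closure and of $Z(\bm x)$ are
\[
\Hom(\Lambda^{\sat},\CC^*)\times Q_\Gamma
\qquad\text{and}\qquad
\Hom(\Lambda,\CC^*)\times Q_\Gamma .
\]
Restriction of characters maps the first onto the second with finite fibers. One identity, equation~\eqref{eq:key}, shows that this map respects limits of one-parameter families. By Zariski's main theorem it is then the normalization.

The same argument gives the version of the theorem for a parametrized target (Section~\ref{sec:param}). We do not revisit the enumerative applications in \cite{CMR}.

\subsection{Context and motivation}

\subsubsection{Earlier proofs}
The proof in \cite{CMR} starts from the toroidal structure given by the deformation parameters of the nodes. It identifies the Berkovich skeleton with the tropical moduli space, shows that stabilization is toroidal, and appeals to the classification of toroidal modifications. The toric variety then comes from the embedding of $\Mbar_{0,n}$ studied by Tevelev and by Gibney and Maclagan \cite{Tev,GM}. Ranganathan \cite{R17} extended this method to logarithmic maps to toric varieties.

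The shortest explanation we know in the literature is due to Ranganathan and Wise \cite{RW}. They show that stable maps to the logarithmic torus form the product $\Mbar_{0,n}\times\mathbf G_{\log}$, of which the space of logarithmic maps to $\PP^1$ is a logarithmic modification. For the subdivision itself they refer to \cite{CMR,R17}. Also by logarithmic methods, Chen, Grushevsky, Holmes, M\"oller, and Schmitt describe the genus $0$ space of rubber differentials as a normalized blowup of $\Mbar_{0,n}$ \cite[Theorem 7.4]{CGHMS}.

Each of these approaches controls the local structure of the moduli problem, and each needs the embedding of $\Mbar_{0,n}$ to reach a toric variety. The proof below removes both steps. About the boundary of $Z(\bm x)$ it uses only the definition of a stable map and the existence and uniqueness of limits.

\subsubsection{Sources of the method}
The fan is that of \cite{CMR}, and subdivides the space of trees \cite{SS}. Our coordinates are a form of the nested set charts of De Concini and Procesi \cite{DCP}. Pl\"ucker coordinates adapted to a tree appear in \cite{CHW}. Closest in spirit is Tyomkin's elementary proof of a correspondence theorem \cite{Tyo}, which also works with explicit coordinates on rooted trees. Kannan \cite{Kan} describes the strata of the rubber space in terms of tori and spaces $M_{0,m}$, and Proposition~\ref{prop:maps} is such a description with the character lattice made explicit. Chen and Satriano \cite{CS} use Zariski's main theorem to identify spaces of two-pointed logarithmic maps, after proving those spaces normal by deformation theory. Here normality is needed only on the toric side, where it can be read from the equations.

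\section{Preliminaries}

\subsection{Standard facts}
Put $R=\CC[[s]]$ and $K=\CC((s))$, with valuation $\val$. An \emph{arc} is a $K$-point. If it extends to an $R$-point of a separated space, the image of the closed point is its \emph{limit}. Limits are unchanged by finite extensions of $K$. Spaces are separated algebraic spaces of finite type over $\CC$, and their points are closed points. We use four facts.

\begin{enumerate}[(F1)]
\item If $U$ is open and dense in $W$, every point of $W$ is the limit of an arc in $U$. (In an \'etale chart, normalize a curve that passes through the point and meets $U$.)

\item \emph{Zariski's main theorem.} A proper morphism with finite fibers is finite. A finite birational morphism from an integral space to a normal variety is an isomorphism.

\item \emph{Toric limits} \cite[Chapters 2, 3]{Ful}. The affine toric variety $X(\sigma)$ is normal. Its closed orbit $O_\sigma$ is the torus whose characters are those in $\sigma^\perp$, and the other characters in $\sigma^\vee$ vanish on $O_\sigma$. Let $\gamma$ be an arc in the dense torus whose valuation $\trop(\gamma)$ lies in the relative interior of $\sigma$. Then $\gamma$ has a limit in $O_\sigma$, obtained by evaluating the characters in $\sigma^\perp$ at $s=0$.

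\item \emph{Contraction} \cite{Knu}. Let $\mathcal C$ be a family of nodal curves over $R$ with generic fiber $\PP^1_K$, and take three disjoint sections of its smooth locus. The coordinate with values $0,1,\infty$ on these sections extends to a morphism $\mathcal C\to\PP^1_R$. On the special fiber, this morphism maps the component separating the three sections isomorphically onto $\PP^1$, and contracts the others.
\end{enumerate}

\subsection{Trees and types}\label{sec:trees}
A \emph{tree} $\Gamma$ has legs labelled $1,\dots,n$, a set $V$ of vertices, all of valence at least $3$, and a set $E$ of bounded edges. The \emph{root} $\rho$ is the vertex carrying leg $n$, and edges are directed away from it. For vertices or legs $v$ and $w$, let $v\wedge w$ be the last vertex shared by the paths from $\rho$ to $v$ and to $w$. Let $I_v$ be the set of legs $i<n$ with $v\wedge i=v$. For an edge $e\colon u\to v$, and for any vertex $w$, put
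\[
x_e=\sum_{i\in I_v}x_i,\qquad\qquad h_w=\sum_{e\in[\rho,w]}x_e\,e\ \in\ZZ^E,
\]
where $[\rho,w]$ is the path from $\rho$ to $w$. We regard the \emph{height} $h_w$ as a linear form on $\RR^E$. An edge is \emph{horizontal} if $x_e=0$.

\begin{definition}
A \emph{type} $\Theta=(\Gamma,\lambda)$ is a tree with a surjective \emph{level function} $\lambda\colon V\to\{0,\dots,k\}$ such that, for each edge $e\colon u\to v$, the integers $\lambda(v)-\lambda(u)$ and $x_e$ have the same sign ($+$, $-$, or $0$). We set
\[
\Lambda_\Theta=\langle\, h_v-h_w:\lambda(v)=\lambda(w)\,\rangle\subset\ZZ^E,
\qquad
\Lambda_\Theta^{\sat}=\ZZ^E\cap\mathbb Q\Lambda_\Theta .
\]
\end{definition}

The outgoing edges and the legs $i<n$ at $v$ divide $I_v$ into at least two \emph{blocks}, which we order by their least elements. Let $a_v$ and $b_v$ be the least elements of the first and second blocks. A point $q$ of $Q_\Gamma$ assigns, for each $v$, distinct complex numbers to the blocks at $v$, beginning with $0$ and $1$. We write $q_v(i)$ for the number assigned to the block containing $i$. Thus $Q_\Gamma$ is open in a torus $T_q$, whose coordinates are the values on the third and later blocks.

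Given $q$, take for each $v$ a projective line $C_v$ with coordinate $y_v$ and special points $\infty$ and $q_v(i)$. Gluing these lines according to $\Gamma$, with $\infty$ in the direction of leg $n$, gives a stable curve $C_q$. Every stable curve with dual tree $\Gamma$ arises from exactly one $q\in Q_\Gamma$.

\section{Relative stable maps}

\subsection{Maps to a rubber target}
Let $B=B_0\cup\dots\cup B_k$ be a chain of projective lines, with $0\in B_{j-1}$ glued to $\infty\in B_j$. Its ends are $\infty\in B_0$ and $0\in B_k$. A \emph{rubber stable map} is a morphism from a connected nodal genus $0$ curve $(C,p_1,\dots,p_n)$ to such a chain, subject to three conditions.
\begin{enumerate}[({A}1)]
\item The ends $0$ and $\infty$ pull back to $\sum_{x_i>0}x_ip_i$ and $\sum_{x_i<0}|x_i|p_i$.
\item Each point over a node of $B$ is a node of $C$, and its branches map to the two branches of $B$ with equal ramification indices.
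\item Each contracted component has at least three special points. Each $B_j$ receives a component other than a \emph{trivial bubble}, which is a cover $y\mapsto y^d$ whose only special points are $0$ and $\infty$.
\end{enumerate}
Isomorphisms may rescale each $B_j$.

These maps are the points of a proper Deligne--Mumford stack \cite{Li,GV}, with proper coarse space $Z(\bm x)$. In particular, after a finite extension of $K$, a map over $K$ extends to a morphism $\mathcal C\to\mathcal B$ from a family of pointed nodal curves over $R$ to a family of chains, and the special fiber is a rubber stable map.

A rational function on $\PP^1$ is determined up to scale by its divisor, and the same holds in families. Hence $M(\bm x)=M_{0,n}$. If $p_n=\infty$ and $p_i=z_i$ for $i<n$, the map is
\[
f(z)=\prod_{i<n}(z-z_i)^{x_i}.
\]

\subsection{Maps of a given type}
For $q\in Q_\Gamma$, define a nonzero rational function on $C_v$ by
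\begin{equation}\label{eq:g}
g_v=\prod_{i\in I_v}\bigl(y_v-q_v(i)\bigr)^{x_i}
\prod_{i<n,\ i\notin I_v}\bigl(q_{v\wedge i}(a_v)-q_{v\wedge i}(i)\bigr)^{x_i}.
\end{equation}
If $u\to v$ is horizontal, then $g_u$ and $g_v$ have the same nonzero value at the node. Indeed, the factors of $g_u$ with $i\in I_v$ cancel, and the remaining ones, evaluated at $y_u=q_u(a_v)$, give the second product in~\eqref{eq:g}. That product is $g_v(\infty)$.

\begin{proposition}\label{prop:maps}
Consider a rubber stable map with stabilized source $C_q$, where $q\in Q_\Gamma$. It sends $C_v$ to $B_{\lambda(v)}$ by a function $\alpha_vg_v$, where $\alpha_v\in\CC^*$ and $\Theta=(\Gamma,\lambda)$ is a type. There is a unique character $\chi$ of $\Lambda_\Theta$ such that
\[
\chi(h_v-h_w)=\alpha_v/\alpha_w\qquad\text{whenever }\lambda(v)=\lambda(w).
\]
The invariants $(\chi,q)$ give a bijection from the set $Z_\Theta\subset Z(\bm x)$ of maps of type $\Theta$ onto
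\[
\Hom(\Lambda_\Theta,\CC^*)\times Q_\Gamma .
\]
\end{proposition}

\begin{proof}
Each component of $C$ maps to some $B_j$ by a nonzero rational function whose zeros and poles are special points. The order at $p_i$ is $x_i$, the two orders at a node are opposite, and the orders on a component add up to $0$. Since the dual graph is a tree, the order at any special point is therefore the sum of the $x_i$ over the markings to which it leads. On $C_v$ these are the orders of $g_v$, so the function there is $\alpha_vg_v$.

A component with fewer than three special points is not contracted. It thus has one zero and one pole, and is a trivial bubble. Such bubbles form chains along the edges and legs of $\Gamma$ of nonzero order. Crossing a node of $C$ changes the level by the sign of the order. Together with (A3), this shows that $\Theta$ is a type. It also determines the chains. An edge carries one bubble for each level strictly between those of its endpoints, and a leg with $x_i\ne0$ carries one for each level beyond its vertex, in the direction of the sign of $x_i$.

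Conversely, given $\Theta$, $q$, and $(\alpha_v)$, inserting these chains produces a rubber stable map exactly when the functions agree at the horizontal nodes, that is, when $\alpha_u=\alpha_v$ across horizontal edges. Rescalings of the $B_j$ lift to trivial bubbles. So the maps with given $\Theta$ and $q$ correspond to such tuples $(\alpha_v)$, modulo one scalar on each level.

Scale so that $\alpha_\rho=1$. Solving $t_e^{x_e}=\alpha_v/\alpha_u$ on each edge $e\colon u\to v$ shows that the tuples are precisely those of the form $(t^{h_v})_v$, with $t\in\Hom(\ZZ^E,\CC^*)$. Two choices of $t$ give equivalent tuples if and only if they agree on $\Lambda_\Theta$. Finally, every character of $\Lambda_\Theta$ extends to $\ZZ^E$, because $\CC^*$ is divisible.
\end{proof}

\section{Tropicalization for relative stable maps}

\subsection{The tropical moduli space as a fan}\label{sec:fan}
A tropical rubber map is a metric tree with $n$ infinite legs and a balanced piecewise linear function to $\RR$, taken up to translation, with slope $x_i$ on leg $i$. The target is subdivided at the images of the vertices of valence at least $3$, and the noncontracted edges and legs are subdivided at the preimages of these points \cite[\S3.1]{CMR}.

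Let $\Gamma$ be the tree before subdivision and let $\ell\in\RR^E_{>0}$ be its edge lengths. Balancing forces the slope on $e$ to be $x_e$, so up to translation $v$ maps to $h_v(\ell)$. The combinatorial type of the map thus amounts to the type $(\Gamma,\lambda)$ in which $\lambda$ ranks the vertices by height. The cone complex $M^{\trop}(\bm x)$ has one orthant for each type \cite[\S3.2]{CMR}. Its coordinates are the gaps between consecutive levels and the lengths of the horizontal edges. A face is attached by merging the levels and contracting the edges that collapse on it. Allowing infinite coordinates gives the canonical compactification $\Mbar^{\trop}(\bm x)$.

Let $T=\Gm^{\binom{n-1}{2}}/\Gm$, with homogeneous coordinates $z_{ij}$ for $1\le j<i<n$, and let $N_\RR=\RR^{\binom{n-1}{2}}/\RR\bm 1$ be its cocharacter space. We map $M_{0,n}$ to $T$ by $z_{ij}=z_i-z_j$. This is the Pl\"ucker map of \cite[\S4]{CMR}, written with $p_n=\infty$. For each tree we embed $\RR^E$ in $N_\RR$ by
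\[
\ell\longmapsto(d_{ij}),\qquad d_{ij}=d_{ji}=\sum_{e\in[\rho,\,i\wedge j]}\ell_e .
\]
These linear embeddings are compatible with contracting edges of length zero.

\begin{proposition}\label{prop:fan}
These maps identify $M^{\trop}(\bm x)$ with a rational simplicial fan $\Drub$. The cone $\sigma_\Theta$ of a type lies in $\RR^E_{\ge0}$, meets $\RR^E_{>0}$, and spans $\Lambda_\Theta^\perp\subset\RR^E$.
\end{proposition}

\begin{proof}
The subspace $\Lambda_\Theta^\perp$ consists of the $\ell$ for which $h_v(\ell)$ depends only on $\lambda(v)$. The gaps and the horizontal lengths are rational linear coordinates on it: they can be chosen freely, and any other edge $e\colon u\to v$ then has length $(h_v-h_u)/x_e$. By the sign condition on $\lambda$, this length is positive when the gaps are. So the orthant of $\Theta$ maps isomorphically onto a simplicial cone $\sigma_\Theta$ with the stated properties, and the faces of $\sigma_\Theta$ are again cones of types.

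A tree with positive edge lengths is determined by its image in $N_\RR$. Indeed, $(d_{ij})$ is the representative with minimum $0$, and $I_{i\wedge j}=\{i\}\cup\{m\neq i:d_{im}\ge d_{ij}\}$. Hence the cones have disjoint relative interiors, and they form a fan.
\end{proof}

The fan has dimension $n-3$ and $T$ has dimension $n(n-3)/2$, so the fan is not complete for $n\ge4$.

\subsection{Coordinates adapted to a tree}\label{sec:coords}
Fix $\Gamma$ and put $\delta_v=z_{b_va_v}$. The character lattice of $T$ has the following basis:
\begin{align*}
t_e&=\delta_v/\delta_u &&\text{for each edge $e\colon u\to v$;}\\
q_v(c)&=z_{ca_v}/\delta_v &&\text{for the least element $c$ of each third or later block at $v$;}\\
\xi_{ij}&=z_{ij}/\delta_{i\wedge j} &&\text{for each pair $(i,j)$ other than the $(b_v,a_v)$ and $(c,a_v)$.}
\end{align*}
It splits $T$ as $T_E\times T_q\times T_\xi$. On $\RR^E\subset N_\RR$ the character $t_e$ takes the value $\ell_e$, and the other two kinds vanish. Thus $\RR^E$ is the cocharacter space of $T_E=\Hom(\ZZ^E,\CC^*)$.

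Represent each point of $M_{0,n}$ with $z_1=0$ and $\delta_\rho=1$. Let $q_v(i)$ be constant on blocks, with values $0$ and $1$ on the first two, as before. Telescoping along the path from $\rho$ to $i$ gives
\begin{equation}\label{eq:z}
z_i=\sum_{v\,:\,i\in I_v}q_v(i)\,\delta_v,\qquad\qquad\delta_v=\prod_{e\in[\rho,v]}t_e .
\end{equation}
If $i,j\in I_v$, the terms preceding $v$ cancel in $z_i-z_j$. Hence $(z_i-z_j)/\delta_v$ is a polynomial in $t$ and $q$, and
\begin{equation}\label{eq:cong}
\frac{z_i-z_j}{\delta_v}\equiv q_v(i)-q_v(j)\mod (t_e:e\in E).
\end{equation}
Write $P_{ij}(t,q)$ for this polynomial when $v=i\wedge j$.

\begin{lemma}\label{lem:graph}
The map $M_{0,n}\to T$ is a closed embedding, with equations $\xi_{ij}=P_{ij}(t,q)$.
\end{lemma}

\begin{proof}
The equations hold on $M_{0,n}$. Given a solution, define the $z_i$ by~\eqref{eq:z}. The least element $c$ of a block at $v$ lies in the first block at every later vertex on its path. So $z_c-z_{a_v}=q_v(c)\delta_v$, and the equations give $z_i-z_j=\xi_{ij}\delta_{i\wedge j}$ for the remaining pairs. The $z_i$ are therefore distinct, and~\eqref{eq:z} defines an inverse morphism.
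\end{proof}

\subsection{Limits of one-parameter families}

\begin{proposition}\label{prop:limit}
Let $\gamma$ be an arc in $M_{0,n}$. Then $\trop(\gamma)$ lies in the relative interior of a cone $\sigma_\Theta$. If $(t,q,\xi)$ are the coordinates of $\gamma$ for the tree of $\Theta$, the limit of $\gamma$ in $Z(\bm x)$ is the point of $Z_\Theta$ with invariants
\[
\bigl(\,m\mapsto t^m|_{s=0}\,,\ q|_{s=0}\,\bigr).
\]
\end{proposition}

\begin{proof}
The arc is given by distinct $z_1,\dots,z_{n-1}\in K$. Two discs in $K$ are nested or disjoint, so the sets of at least two indices cut out by discs are the sets $I_v$ of a tree $\Gamma$. The number $\val(z_i-z_j)$ depends only on $i\wedge j$, and increases strictly away from the root. Thus $\trop(\gamma)$ is a point $\ell\in\RR^E_{>0}$, and we let $\Theta$ be its type. The $t_e$ vanish at $s=0$, while the $(z_i-z_j)/\delta_{i\wedge j}$ are units of $R$. By~\eqref{eq:cong}, the reduction $\bar q$ of $q$ lies in $Q_\Gamma$. After a finite extension of $K$, extend $f$ to a family $\mathcal C\to\mathcal B$ with special fiber $C\to B$.

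\emph{The source.} Apply (F4) to the markings $a_v,b_v,n$. It shows that $y_v=(z-z_{a_v})/\delta_v$ restricts to a coordinate on a component $C_v$ of $C$. The value $y_v(p_i)$ reduces to $\bar q_v(i)$ if $i\in I_v$, and to $\infty$ otherwise. Any component with at least three special points separates some triple $p_i,p_j,p_n$, and so equals $C_{i\wedge j}$. Hence $C$ stabilizes to $C_{\bar q}$.

\emph{The target.} By Hensel's lemma, choose $\beta_j\in K^*\subset\PP^1(K)$ specializing to a point of $B_j\smallsetminus\{0,\infty\}$. By (F4), the target coordinate divided by $\beta_j$ restricts to a coordinate on $B_j$ and vanishes on $B_{j+1}$. Hence $\val\beta_0<\dots<\val\beta_k$.

\emph{The map.} The monomial $\delta_{v\wedge i}$ is the product of the $t_e$ over the edges of $[\rho,v]$ that lead toward $i$. Therefore $\prod_{i<n}\delta_{v\wedge i}^{x_i}=t^{h_v}$, and substituting $z=z_{a_v}+\delta_vy_v$ gives
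\begin{equation}\label{eq:key}
f=t^{h_v}\prod_{i<n}\left(\frac{\delta_v}{\delta_{v\wedge i}}\,y_v+\frac{z_{a_v}-z_i}{\delta_{v\wedge i}}\right)^{x_i}.
\end{equation}
By~\eqref{eq:cong}, the product is a unit at the generic point of $C_v$, and it reduces factor by factor to the function $g_v$ attached to $\bar q$. If $C_v$ maps to $B_j$, then $f/\beta_j$ is a unit at that point as well. So $t^{h_v}/\beta_j$ is a unit of $R$, and the map on $C_v$ is $\alpha_vg_v$, where
\[
h_v(\ell)=\val\beta_j,\qquad\qquad\alpha_v=(t^{h_v}/\beta_j)|_{s=0}.
\]
The first equality says that the levels of the limit rank the vertices by height, so its type is $\Theta$. The second gives $\alpha_v/\alpha_w=t^{h_v-h_w}|_{s=0}$ for vertices on the same level.
\end{proof}

\section{Tropical compactification}

\subsection{The case of rubber target}\label{sec:closure}
Let $Y$ be the closure of $M_{0,n}$ in $X(\Drub)$, and let $Y_\Theta$ be its scheme-theoretic intersection with the orbit of $\sigma_\Theta$.

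\begin{proposition}\label{prop:closure}
The variety $Y$ is normal and complete, and the coordinates $(t,q)$ give isomorphisms
\[
Y_\Theta\cong\Hom(\Lambda_\Theta^{\sat},\CC^*)\times Q_\Gamma .
\]
In particular, each $Y_\Theta$ is smooth. The multiplication map $T\times Y\to X(\Drub)$ is smooth and surjective.
\end{proposition}

\begin{proof}
We have $X(\sigma_\Theta)=W\times T_q\times T_\xi$, where $W$ is the toric variety with torus $T_E$ and cone $\sigma_\Theta$. By Proposition~\ref{prop:fan} and (F3), the closed orbit of $W$ is $\Hom(\Lambda_\Theta^{\sat},\CC^*)$, and the $t_e$ are regular functions on $W$ that vanish on this orbit.

The equations $\xi_{ij}=P_{ij}(t,q)$ therefore define a closed subscheme of $X(\sigma_\Theta)$. It is a graph over the open subset of $W\times T_q$ where the $P_{ij}$ are nonzero, so it is integral and normal. By Lemma~\ref{lem:graph} it meets $T$ in $M_{0,n}$, so it equals $Y\cap X(\sigma_\Theta)$. Over the closed orbit of $W$, the nonvanishing of the $P_{ij}$ means that $q\in Q_\Gamma$, by~\eqref{eq:cong}. This computes $Y_\Theta$.

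Every arc in $M_{0,n}$ has a limit in $Y$, by Proposition~\ref{prop:limit} and (F3). By (F1), a compactification of $Y$ can contain no further points, so $Y$ is complete.

Multiplication is surjective because $Y$ meets every orbit. Over $X(\sigma_\Theta)$, it is the projection to $p$ from the scheme of pairs $(g,p)$ with $g^{-1}p\in Y$. The equations of the graph solve for the $T_\xi$-component of $g$. They identify this scheme with an open subset of $T_E\times T_q\times X(\sigma_\Theta)$, so the projection is smooth.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Propositions~\ref{prop:fan} and~\ref{prop:closure} and Lemma~\ref{lem:graph}, it remains to show that $Y$ is the normalization of $Z(\bm x)$. Define a map of sets $\pi\colon Y\to Z(\bm x)$ by restricting characters on each stratum:
\begin{equation}\label{eq:pi}
Y_\Theta=\Hom(\Lambda_\Theta^{\sat},\CC^*)\times Q_\Gamma\longrightarrow\Hom(\Lambda_\Theta,\CC^*)\times Q_\Gamma=Z_\Theta .
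\end{equation}
Since $\Lambda_\Theta$ has finite index in $\Lambda_\Theta^{\sat}$, the map $\pi$ is surjective with finite fibers. Over $M(\bm x)$, which is the stratum of the tree with one vertex, it is the identity.

Let $G$ be the closure of the diagonal copy of $M(\bm x)$ in $Y\times Z(\bm x)$. By (F1), each point of $G$ is the pair of limits of an arc in $M(\bm x)$. These limits are computed by (F3) and Proposition~\ref{prop:limit}, and the second is the image of the first under $\pi$. So the proper birational morphism $G\to Y$ is injective. As $Y$ is normal, it is an isomorphism by (F2).

Thus $\pi$ is a morphism. It is proper because $Y$ is complete, and hence finite by (F2). Since it is surjective, $Z(\bm x)$ is irreducible. A finite birational morphism from a normal variety is the normalization, so $Y=\Mbar(\bm x)$. \qed

\subsection{The case of parametrized target}\label{sec:param}
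Now let one component of $B$ be identified with $\PP^1$. This component is not rescaled, and it may receive only trivial bubbles. As in \cite[\S4]{CMR}, we assume there is a non-relative marking, say $x_n=0$. The maps with smooth source are the functions $t_0f$, where $t_0\in\CC^*$ is the image of $p_n$. They form the variety $M_{0,n}\times\Gm$.

\begin{theorem}
Theorem~\ref{thm:main} holds for maps to a parametrized target, with the torus $T\times\Gm$ and the fan of tropical maps to a parametrized line.
\end{theorem}

\begin{proof}
Enlarge $\ZZ^E$ by a generator $e_0$ corresponding to $t_0$, and add $e_0$ to every height $h_v$. Adjoin to $V$ an isolated element $*$ with $h_*=0$. A type is now a surjection $\lambda$ on $V\cup\{*\}$ with the same condition on edges, and $\lambda(*)$ records the parametrized component. Tropically, it records the origin of $\RR$. Define $\Lambda_\Theta$ by the same formula as before.

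In Proposition~\ref{prop:maps}, choose the coordinates on all the $B_j$ freely, and let $\alpha_*$ be the coordinate of the point $1$ of the parametrized component. Scale so that $\alpha_*=1$, and take $t_0=\alpha_\rho$. In Proposition~\ref{prop:fan}, the new coordinate $h_\rho-h_*$ may have either sign, and is determined by the gaps. In Proposition~\ref{prop:limit}, equation~\eqref{eq:key} holds for $t_0f$ with the new heights, and we take $\beta_{\lambda(*)}=1=t^{h_*}$. In Proposition~\ref{prop:closure}, the polynomials $P_{ij}$ do not involve $t_0$, so it does not matter that $t_0$ need not be regular on $W$. With these changes, the four proofs and the proof of Theorem~\ref{thm:main} apply as written.
\end{proof}

\section{An application}

Formula~\eqref{eq:pi} also computes the fibers of the normalization.

\begin{corollary}
Every rubber stable map of genus $0$ is a limit of maps with smooth source. A map of type $\Theta$ has exactly $[\Lambda_\Theta^{\sat}:\Lambda_\Theta]$ preimages in $\Mbar(\bm x)$. \qed
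\end{corollary}

\begin{example}\label{ex:nonnormal}
Let $\bm x=(1,1,1,1,-4)$. Join the root by edges $e$ and $e'$ to two vertices, carrying the legs $\{1,2\}$ and $\{3,4\}$, and place both vertices on level $1$. Their heights are $2e$ and $2e'$. Hence $\Lambda_\Theta=\ZZ(2e-2e')$ has index $2$ in its saturation. Each map of this type has two preimages in the normalization, so $Z(\bm x)$ is not normal.
\end{example}

\section*{Index of notation}

\begin{center}
\begin{tabular}{lll}
\hline
$I_v$, $v\wedge w$, $a_v$, $b_v$ & combinatorics of a rooted tree & Section~\ref{sec:trees}\\
$x_e$, $h_v$ & slopes and heights & Section~\ref{sec:trees}\\
$\Theta$, $\Lambda_\Theta$ & a type and its lattice & Section~\ref{sec:trees}\\
$Q_\Gamma$, $C_q$ & stable curves with dual tree $\Gamma$ & Section~\ref{sec:trees}\\
$g_v$ & the standard function on $C_v$ & Equation~\eqref{eq:g}\\
$Z_\Theta$ & rubber maps of type $\Theta$ & Proposition~\ref{prop:maps}\\
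$\Drub$, $\sigma_\Theta$ & the fan and its cones & Section~\ref{sec:fan}\\
$\delta_v$, $t$, $q$, $\xi$ & coordinates on $T$ adapted to a tree & Section~\ref{sec:coords}\\
$Y$, $Y_\Theta$ & the toric closure and its strata & Section~\ref{sec:closure}\\
\hline
\end{tabular}
\end{center}

\end{document}
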